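\documentclass[prd,10pt,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs,slashed}
\newcommand{\barm}{\bar m}
\newcommand{\nb}{\bar n}
\newcommand{\eb}{\bar e}
\newcommand{\sn}{\slashed{n}}
\newcommand{\snb}{\slashed{\bar n}}
\newcommand{\se}{\slashed{e}}
\newcommand{\seb}{\slashed{\bar e}}
\newcommand{\sel}{\slashed{\ell}}
\newcommand{\sx}{\slashed{x}}
\newcommand{\sw}{\slashed{w}}
\newcommand{\dt}[1]{\tilde{\tilde{#1}}}
\newcommand{\SR}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Chiral-odd structure of the $N\to\Delta$ transition: the monopole and all six form factors from QCD light-cone sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Six form factors describe the tensor-current transition from the nucleon to the $\Delta(1232)$. A recent analysis with light-cone sum rules obtained the transverse dipole, quadrupole and octupole, and reported that the monopole and the longitudinal form factor $F_1$ are inaccessible. We derive closed-form sum rules for all six form factors. A projection on light-front helicity $3/2$ removes every spin-$1/2$ state identically and introduces no kinematic singularity. At the light-cone powers used before, it gives one sum rule for each rank from zero to three, so the exact monopole amplitude is already determined there. Two projections of the next power complete a linear system, which we invert explicitly. To all orders in $\alpha_s$, the only three-quark distribution amplitudes that enter the quadrupole and octupole are those with equal quark chiralities. Our tree-level formulas reproduce the published values of these two multipoles to three digits and add a nucleon-mass correction to the dipole. At $Q^2=1$~GeV$^2$ the two standard sets of distribution amplitudes give $0.77$ and $0.57$ for the monopole, and $-1.06$ and $-0.87$ for $F_1$. Two redundant sum rules, which hold only approximately, measure the uncertainty of the last step. It is at most $16\%$ for $F_1$ at $Q^2=1$ and $2$~GeV$^2$, and it leaves the sign of the small form factor $F_2$ open.
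\end{abstract}

\maketitle

\section{Introduction}

The tensor current flips the chirality of a quark, and its hadronic matrix elements measure transverse quark spin~\cite{Transversity}. Its form factors are the first moments of the chiral-odd generalized parton distributions (GPDs)~\cite{Diehl}. Transition GPDs extend this description to resonances~\cite{Review}, and the transverse multipoles of the vector $N\to\Delta$ GPDs have recently been classified~\cite{KimKim}.

Light-cone sum rules (LCSR) were developed for the electromagnetic $N\to\Delta$ transition by Braun, Lenz, Peters and Radyushkin~\cite{BLPR}. They ordered the components of the correlation function by powers of the large light-cone momentum and formed combinations free of spin-$1/2$ states. \"Ozdem~\cite{Oz} applied this method to the tensor current, in the only calculation of these form factors known to us. He found numerically that the components of leading and next-to-leading power fix four combinations of the six form factors. Three of them are the dipole, quadrupole and octupole. The fourth was given no angular-momentum label and was not used. The monopole and $F_1$ remained undetermined. Including the next power produced an overdetermined system with a residual of about $40\%$, whose solution depended on the normalization of the light-like vector.

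Here we determine the missing quantities. We keep the correlation function and the power ordering of Refs.~\cite{BLPR,Oz}, but remove the spin-$1/2$ states analytically, by contracting the interpolating current with a vector-spinor of light-front helicity $3/2$. Unlike the usual spin-$3/2$ projector~\cite{Zanotti}, this contraction has no inverse power of $p'^2$. The four combinations of Ref.~\cite{Oz} then turn out to be the four maximal-helicity amplitudes, including the monopole. Two further projections give the remaining two form factors.

The projection and the inversion are exact. The sum rules use the standard approximations: leading order in $\alpha_s$, massless quarks, isospin symmetry, three-quark nucleon distribution amplitudes (DAs)~\cite{BFMS,BLW} and quark--hadron duality. As in Ref.~\cite{Oz}, states with $J^P=3/2^-$ are counted in the continuum.

Section~\ref{sec:param} defines the amplitudes and expresses the form factors through them. Section~\ref{sec:lcsr} derives the sum rules, Sec.~\ref{sec:num} evaluates them, and Sec.~\ref{sec:sum} concludes. Appendix~\ref{app:had} contains the Dirac algebra of the hadronic side and Appendix~\ref{app:ope} the light-cone expansion.

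\section{Parametrization and transverse multipoles}
\label{sec:param}

Let $m=m_N$, $M=m_\Delta$, $q=p'-p$, $Q^2=-q^2$, $P=(p+p')/2$ and
\begin{equation}
\barm=\frac{M+m}{2},\qquad k=\frac{M-m}{M+m},\qquad \tau=\frac{Q^2}{4\barm^2}.
\end{equation}
We write $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]=-i\sigma_{\mu\nu}$, $a_{[\mu}b_{\nu]}=a_\mu b_\nu-a_\nu b_\mu$, and $N_5=\gamma_5N$ for the nucleon spinor $N$. For the current $j_{\mu\nu}=\bar u\,i\sigma_{\mu\nu}u-\bar d\,i\sigma_{\mu\nu}d$ we use the form factors of Ref.~\cite{Oz}:
\begin{align}
\langle\Delta^+(p')|j_{\mu\nu}|N(p)\rangle&=\bar u^\beta\,\Gamma_{\beta\mu\nu}N_5,\nonumber\\
\Gamma_{\beta\mu\nu}&=\frac{F_1}{\barm}q_{[\mu}g_{\nu]\beta}+\frac{F_2}{\barm}P_{[\mu}g_{\nu]\beta}
+q_\beta\Big[\frac{F_3}{\barm^2}P_{[\mu}\gamma_{\nu]}+\frac{F_4}{\barm^2}q_{[\mu}\gamma_{\nu]}
-\frac{F_5}{\barm}\gamma_{\mu\nu}+\frac{F_6}{\barm^3}q_{[\mu}P_{\nu]}\Big].
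\label{eq:param}
\end{align}
The factor $i$ in $j_{\mu\nu}$ is an overall phase convention. The multipoles of Ref.~\cite{Oz} keep only the lowest power of the transverse momentum at each rank:
\begin{equation}
\M_0=F_2,\qquad \M_1=F_3-F_5+\tfrac12F_2,\qquad \M_2=F_4-\tfrac12F_3+kF_6,\qquad \M_3=F_6.
\label{eq:oldM}
\end{equation}

We need the complete amplitudes. Choose a light-like vector $n$ with $n\cdot q=0$ and $n\cdot p=1$. Extend it to a null basis $n,\nb,e,\eb$, whose only nonzero products are $n\cdot\nb=1$ and $e\cdot\eb=-1$, in such a way that
\begin{equation}
p'=\nb+\frac s2\,n,\qquad q=\nu\,n+\delta\,(e+\eb),\qquad
s=p'^2,\quad \nu=\frac{s-m^2-Q^2}{2},\quad \delta=\frac{Q}{\sqrt2}.
\label{eq:basis}
\end{equation}
Thus $e$ and $\eb$ are the circular polarization vectors of the momentum $p'$. Let $r_0$ be the row spinor, unique up to a factor, with
\begin{equation}
r_0\,\sn=r_0\,\se=0.
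\label{eq:r0}
\end{equation}
At $s=M^2$ the product $e^\beta r_0(\slashed p'+M)$ is the Rarita--Schwinger spinor of maximal light-front helicity. The two light-front helicities of the nucleon correspond to the independent numbers
\begin{equation}
\chi_1=r_0N_5,\qquad \chi_2=r_0\,\seb N_5.
\end{equation}

For an antisymmetric tensor $T_{\mu\nu}$ write $T(a\wedge b)=a^\mu b^\nu T_{\mu\nu}$, and put $\kappa_\pm=n\wedge\nb\pm e\wedge\eb$. The helicity-$3/2$ amplitudes are
\begin{equation}
H(\kappa)=r_0(\slashed p'+M)\,e^\beta\,\Gamma_\beta(\kappa)\,N_5\qquad (s=M^2).
\end{equation}
Appendix~\ref{app:had} gives
\begin{align}
H(n\wedge\eb)&=-2A_0\,\chi_1-2\frac{\delta}{\barm}A_1\,\chi_2,\nonumber\\
H(n\wedge e)&=-2\frac{\delta^2}{\barm^2}A_2\,\chi_1-\frac{\delta^3}{\barm^3}A_3\,\chi_2,\nonumber\\
H(\kappa_\pm)&=2\delta\,C_\pm\,\chi_1+\frac{\delta^2}{\barm}L_\pm\,\chi_2.
\label{eq:H}
\end{align}
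The first two lines are the matrix elements of $\bar q\,i\sigma^{+j}q$, and $A_J$ is the complete amplitude of transverse rank $J$:
\begin{equation}
A_0=kF_2+\tau\,(F_3+2F_4+2kF_6),\qquad A_1=\M_1+\tau\M_3,\qquad A_2=\M_2,\qquad A_3=\M_3.
\label{eq:A}
\end{equation}
The monopole amplitude $A_0$ equals $k\M_0$ at $Q^2=0$. Where the sum rules apply, $\tau$ exceeds $k\simeq0.134$, and the remaining terms cannot be dropped. With
\begin{equation}
X=(1+k)F_3-F_5,\qquad G=F_4-\tfrac12F_3,\qquad Z=F_1-\tfrac12F_2+F_5,
\label{eq:XGZ}
\end{equation}
the other amplitudes are
\begin{equation}
L_\pm=2(k-\tau)F_6-X\pm(Z+2G),\qquad C_\pm=X+2(k-\tau)A_2\pm(kZ+2\tau G).
\label{eq:LC}
\end{equation}

The six quantities $A_0,A_1,A_2,A_3,L_+,L_-$ determine all form factors. Equations~\eqref{eq:A} and \eqref{eq:LC} first give
\begin{equation}
\M_1=A_1-\tau A_3,\quad G=A_2-kA_3,\quad X=2(k-\tau)A_3-\frac{L_++L_-}{2},\quad Z=\frac{L_+-L_-}{2}-2G.
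\label{eq:inv1}
\end{equation}
The definitions also imply $A_0-2\tau A_2=kF_2+2\tau F_3$ and $X-\M_1=kF_3-\frac12F_2$. Solving this pair, we obtain
\begin{align}
F_3&=\frac{A_0-2\tau A_2+2k(X-\M_1)}{2(\tau+k^2)},& F_2&=2(kF_3-X+\M_1),& F_1&=Z+\M_1-F_3,\nonumber\\
F_4&=G+\tfrac12F_3,& F_5&=(1+k)F_3-X,& F_6&=A_3.
\label{eq:inv2}
\end{align}
The denominator is positive for all $Q^2\ge0$. The amplitudes $C_\pm$ are then redundant:
\begin{align}
C_+&=-\tfrac12\big[(1-k)L_++(1+k)L_-\big]+2(k-\tau)(1+k)A_3,\nonumber\\
C_-&=-\tfrac12\big[(1+k)L_++(1-k)L_-\big]+2(k-\tau)\big[2A_2+(1-k)A_3\big].
\label{eq:rel}
\end{align}

Equation~\eqref{eq:inv2} also shows why $A_0$ is a better measure of the monopole than $F_2$. Take the simplest spin-flip vertex, $\Gamma_{\beta\mu\nu}=-h\,g_{\beta[\mu}\gamma_{\nu]}$ with constant $h$. It has $A_0=h$, and the other five amplitudes vanish. In the basis \eqref{eq:param} it has $F_2=kh/(\tau+k^2)$, with a kinematic pole at $q^2=(M-m)^2$. Related endpoint problems of six-term tensor bases are known from heavy-baryon decays~\cite{Endpoint}.

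\section{Light-cone sum rules}
\label{sec:lcsr}

\subsection{Correlation function}

The correlation function is that of Ref.~\cite{Oz},
\begin{align}
\Pi_{\alpha\mu\nu}&=i\int d^4x\,e^{-iq\cdot x}\,\langle0|\mathrm T\{J_\alpha(0)\,j_{\mu\nu}(x)\}|N(p)\rangle,\\
J_\alpha&=\tfrac1{\sqrt3}\,\epsilon^{abc}\big[2(u^{aT}C\gamma_\alpha d^b)u^c+(u^{aT}C\gamma_\alpha u^b)d^c\big],
\qquad \langle0|J_\alpha|\Delta^+\rangle=\lambda_\Delta u_\alpha.
\end{align}
The sign of the exponent corresponds to $p'=p+q$. The spin sum is
\begin{equation}
\sum u_\alpha\bar u_\beta=-(\slashed p'+M)\Big[g_{\alpha\beta}-\frac{\gamma_\alpha\gamma_\beta}{3}
-\frac{2p'_\alpha p'_\beta}{3M^2}+\frac{p'_\alpha\gamma_\beta-p'_\beta\gamma_\alpha}{3M}\Big].
\label{eq:spinsum}
\end{equation}

\subsection{Light-cone projections and spin-1/2 contributions}

For arbitrary $s$ define
\begin{equation}
\Pi(\kappa)=e^\alpha\,r_0\,\Pi_\alpha(\kappa).
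\label{eq:proj}
\end{equation}
This projection has three properties.

First, no state of total spin $1/2$ contributes. By Lorentz covariance such a state, whether a resonance or a multiparticle state, couples to $J_\alpha$ through $(a\gamma_\alpha+b\,p'_\alpha)u$ or $(a\gamma_\alpha+b\,p'_\alpha)\gamma_5u$. Both are annihilated, because $r_0\se=0$ and $e\cdot p'=0$. Nothing is assumed about the mass of the state or its transition vertex.

Second, there is no kinematic singularity in $s$. By Eq.~\eqref{eq:basis}, $p$ and $q$ have components polynomial in $s$ in the null basis. The coefficients of $\chi_1$ and $\chi_2$ in $\Pi(\kappa)$ are therefore polynomial combinations of invariant amplitudes. They obey dispersion relations in $s$, up to subtractions that the Borel transformation removes.

Third, $r_0(\slashed p'+M)\se=r_0\se\,(M-\slashed p')=0$, so only the term $g_{\alpha\beta}$ of Eq.~\eqref{eq:spinsum} survives. The $\Delta$ pole is
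\begin{equation}
\Pi^{(\Delta)}(\kappa)=-\frac{\lambda_\Delta\,H(\kappa)}{M^2-s}.
\label{eq:pole}
\end{equation}
Each amplitude in Eq.~\eqref{eq:H} thus has its own sum rule. Each of these equations is homogeneous in $n$, so the normalization of $n$ drops out.

\subsection{Accessible combinations}

Reference~\cite{Oz} uses transverse vectors orthogonal to $n$ and $p$, together with the projector $\Lambda_+$ on good spinor components. Our $e$ and $\eb$ differ from such vectors by $s$-independent multiples of $n$, and $r_0\Lambda_+=r_0$. Hence $\Pi(n\wedge e)$ and $\Pi(n\wedge\eb)$ are combinations of the projections $(n,n,\perp)$ and $(\perp,n,\perp)$ in the indices $(\alpha,\mu,\nu)$. All of these are among the leading and next-to-leading projections of that reference.

It follows that these powers determine the four independent amplitudes $A_0,\dots,A_3$. Since the rank found in Ref.~\cite{Oz} is four, they span exactly the subspace determined there. Its fourth combination can now be computed from Eq.~\eqref{eq:A}:
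\begin{equation}
\frac{A_0}{2\tau}-\M_1-\M_2=F_5+b(Q^2)F_2,\qquad b(Q^2)=\frac{2k\barm^2}{Q^2}-\frac12.
\label{eq:b}
\end{equation}
This gives $b=-0.183$ at $Q^2=1$~GeV$^2$ and $b=-0.447$ at $6$~GeV$^2$. The values found numerically in Ref.~\cite{Oz} are $-0.18$ and $-0.45$. The combination set aside there is therefore the monopole amplitude, up to the known dipole and quadrupole.

Only two directions remain. The projections $\Pi(\kappa_\pm)$ are of the next power and supply $L_\pm$. We use $L_\pm$ in preference to $C_\pm$ because $F_1$ enters the latter only with the small coefficient $k$.

\subsection{Chirality}
\label{sec:chir}

The row $r_0$ has definite chirality, which we call left. The projected current $e^\alpha r_0J_\alpha$ then annihilates two left-handed quarks and one right-handed quark. By Eq.~\eqref{eq:biv} below, $j(n\wedge e)$ and $j(\kappa_-)$ turn a left-handed quark into a right-handed one. The components $j(n\wedge\eb)$ and $j(\kappa_+)$ do the opposite.

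Massless perturbation theory conserves chirality along each quark line. To all orders in $\alpha_s$, the three-quark operators in the light-cone expansion, with any number of gluons, therefore fall into two classes:
\begin{equation}
A_2,\ A_3,\ L_-,\ C_-:\quad q_Lq_Lq_L;\qquad\qquad A_0,\ A_1,\ L_+,\ C_+:\quad q_Lq_Rq_R.
\label{eq:rule}
\end{equation}
A twist-three operator with equal chiralities has helicity $3/2$ and no nucleon matrix element. The quadrupole and octupole therefore receive no contribution from the leading-twist DA at any order. In the parametrization of Refs.~\cite{BFMS,BLW} the first class is proportional to $\lambda_2$, and the second is linear in $f_N$ and $\lambda_1$. A different, tree-level selection rule for the diagonal nucleon tensor form factors was noted in Ref.~\cite{Oz2}.

\subsection{Sum rules in closed form}

Let $y=x_3$ be the momentum fraction of the $d$ quark and $v=1-y$. For a DA $F$ of Ref.~\cite{BLW} put
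\begin{equation}
F(y)=\int_0^{v}dx_1\,F(x_1,v-x_1,y),\qquad \tilde F(y)=\int_1^y dy'F(y'),\qquad \dt F(y)=\int_1^y dy'\tilde F(y').
\end{equation}
The combinations that occur are
\begin{gather}
V_{123}=V_1-V_2-V_3,\quad V_{145}=V_1-V_4-V_5,\quad V_{43}=V_4-V_3,\quad W=-V_{123}+V_4+V_5-V_6,\nonumber\\
\Xi_a=T_2-T_3+T_7,\qquad \Xi_b=T_5-T_2,\qquad \Xi_c=\Xi_a-T_4+T_5+T_8.
\end{gather}
The propagating quark has momentum $\ell=q+yp$, and
\begin{equation}
D=-\ell^2=y\,[s(y)-s],\qquad s(y)=vm^2+vQ^2/y.
\end{equation}
For $g=\sum_{j=1}^3 f_j(y)/[s(y)-s]^j$, the Borel transformation with the standard continuum subtraction~\cite{BLW} defines
\begin{multline}
\SR{g}=\frac{4\,e^{M^2/M_B^2}}{\sqrt3\,\lambda_\Delta}\bigg\{\int_{y_0}^1dy\,e^{-s(y)/M_B^2}\Big[f_1+\frac{f_2}{M_B^2}+\frac{f_3}{2M_B^4}\Big]\\
+e^{-s_0/M_B^2}\,K\Big[f_2+\frac{f_3}{2M_B^2}-\frac12\frac{d(Kf_3)}{dy}\Big]_{y=y_0}\bigg\},
\label{eq:borel}
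\end{multline}
where $s(y_0)=s_0$ and $K=y^2/(Q^2+m^2y^2)$. Finally, let
\begin{align}
c_1&=\frac{V_1}{D}-\frac{m^2(V_1^M+v\tilde V_{145})}{D^2},&
c_2&=-\frac{m\tilde V_{123}}{D^2}-\frac{2m^3v\dt W}{D^3},\nonumber\\
c_3&=\frac{mV_3}{2D}+\frac{m^3\dt W}{2D^2},&
c_4&=\frac{m^2\tilde V_{43}}{2D^2}.
\label{eq:c}
\end{align}

Matching Eq.~\eqref{eq:pole} to the expansion derived in Appendix~\ref{app:ope} gives the main result:
\begin{subequations}
\label{eq:main}
\begin{align}
A_0&=\SR{y\,(Q^2c_2+2c_3-2ym\,c_4)},\\
A_1&=-\barm\,\SR{y\,(c_1-ym\,c_2-2c_4)},\\
A_2&=-2m\barm^2\,\SR{\frac{v\,\tilde\Xi_a}{D^2}+\frac{2m^2yv\,\dt\Xi_c}{D^3}},\\
A_3&=8m^2\barm^3\,\SR{\frac{v\,\dt\Xi_c}{D^3}},\\
L_+&=2\barm\,\SR{(y-v)c_1+2yvm\,c_2+2v\,c_4},\\
L_-&=2m^2\barm\,\SR{\frac{v(\tilde\Xi_a+\tilde\Xi_b)}{D^2}-\frac{(1+3v)\dt\Xi_c}{yD^2}+\frac{4v^2Q^2\dt\Xi_c}{yD^3}}.
\end{align}
\end{subequations}
Together with Eqs.~\eqref{eq:inv1} and \eqref{eq:inv2}, these are sum rules for $F_1,\dots,F_6$ in terms of the DAs of twist three to six.

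The two redundant sum rules are
\begin{align}
C_+&=\SR{-ym\,c_1+(2vQ^2-D)c_2+2v\,c_3-2yvm\,c_4},\nonumber\\
C_-&=m\,\SR{\frac{v(yT_2+\tilde\Xi_a)}{yD}+\frac{v(y-v)Q^2\tilde\Xi_a}{yD^2}
+\frac{m^2[(1+2v)\dt\Xi_c-yv\tilde\Xi_b]}{D^2}-\frac{4m^2v^2Q^2\dt\Xi_c}{D^3}}.
\label{eq:Csr}
\end{align}
They cannot satisfy Eq.~\eqref{eq:rel} for arbitrary DAs. For example, the sum rule for $C_+$ is independent of $\lambda_2$, whereas the right-hand side of its relation depends on $\lambda_2$ through $L_-$ and $A_3$. At this power the overdetermined equations compare independent nonperturbative inputs, so a residual such as that of Ref.~\cite{Oz} is to be expected. We use it to estimate the uncertainty of the solution.

\section{Numerical analysis}
\label{sec:num}

\subsection{Input}

All input is taken from Ref.~\cite{Oz}: $m=0.94$~GeV, $M=1.232$~GeV, $\lambda_\Delta=0.0279$~GeV$^3$, $s_0=3$~GeV$^2$ and $M_B^2=2$~GeV$^2$. The DA normalizations are $f_N=0.005$, $\lambda_1=-0.027$ and $\lambda_2=0.054$~GeV$^2$. The shape parameters $(A_1^u,V_1^d,f_1^d,f_2^d,f_1^u)$ are $(0.38,0.23,0.40,0.22,0.07)$ in Set-I and $(0,\frac13,\frac3{10},\frac4{15},\frac1{10})$ in Set-II.

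Inserting them in the DAs of Ref.~\cite{BLW} gives the functions in Table~\ref{tab:DA}. The remaining one-dimensional integrals were evaluated by hand with the five-point Gauss--Legendre rule on $[y_0,1]$.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
 & Set-I & Set-II\\
\midrule
$V_1/(yv^3)$ & $-0.117+0.3255v$ & $0.1$\\
$V_3/(yv^2)$ & $0.405-0.355v$ & $0.112+0.13333v$\\
$\tilde V_{123}/(yv^3)$ & $0.135-0.06725v-0.05425v^2$ & $0.03733+0.00833v$\\
$\tilde V_{145}/(yv^2)$ & $-0.0245-0.01983v+0.03425v^2-0.05425v^3$ & $0.00767-0.05756v-0.02v^2$\\
$\tilde V_{43}/(yv^3)$ & $0.13533-0.071v$ & $0.04322+0.02667v$\\
$\dt W/(y^2v^3)$ & $-0.0079+0.01767v+0.00775v^2$ & $0.003933-0.001389v$\\
$V_1^M/y^2$ & $-0.0695\Lambda+v^3(-0.03133-0.026v+0.0713v^2)$ & $0.000833\Lambda+v^3(0.002833+0.02271v)$\\
$T_2/v^3=\tilde\Xi_a/(yv^3)$ & $-0.0018+0.04725v$ & $0.036$\\
$\tilde\Xi_b/(yv^2)$ & $-0.02655-0.00945v-0.00945v^2$ & $-0.036$\\
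$\dt\Xi_c/(y^2v^3)$ & $0.00885+0.007875v$ & $0.012$\\
\bottomrule
\end{tabular}
\caption{Integrated DAs in GeV$^2$, with $\Lambda=\ln y+v+v^2/2$.}
\label{tab:DA}
\end{table}

\subsection{Results}

\begin{table}[h]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lc rrrrrr cc}
\toprule
 & $Q^2$ & $A_0$ & $A_1$ & $A_2$ & $A_3$ & $L_+$ & $L_-$ & $C_+$ & $C_-$\\
\midrule
Set-I & 1 & $0.768$ & $0.003$ & $-0.366$ & $0.216$ & $0.136$ & $-0.455$ & $0.231\ [0.161]$ & $0.235\ [0.204]$\\
 & 2 & $0.375$ & $0.021$ & $-0.0789$ & $0.0644$ & $0.022$ & $-0.126$ & $-0.023\ [0.020]$ & $0.076\ [0.102]$\\
 & 4 & $0.122$ & $0.011$ & $-0.0106$ & $0.0118$ & $-0.009$ & $-0.029$ & $-0.041\ [0.001]$ & $0.019\ [0.033]$\\
\midrule
Set-II & 1 & $0.566$ & $-0.181$ & $-0.451$ & $0.179$ & $0.100$ & $-0.381$ & $0.125\ [0.141]$ & $0.321\ [0.224]$\\
 & 2 & $0.245$ & $-0.078$ & $-0.119$ & $0.0572$ & $0.093$ & $-0.111$ & $-0.046\ [-0.015]$ & $0.117\ [0.105]$\\
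 & 4 & $0.071$ & $-0.023$ & $-0.0206$ & $0.0115$ & $0.037$ & $-0.027$ & $-0.034\ [-0.019]$ & $0.035\ [0.036]$\\
\bottomrule
\end{tabular}
\caption{Amplitudes from Eqs.~\eqref{eq:main} and \eqref{eq:Csr}, with $Q^2$ in GeV$^2$. The brackets give the right-hand sides of Eq.~\eqref{eq:rel}.}
\label{tab:amp}
\end{table}

Table~\ref{tab:amp} lists the amplitudes. All twelve values of $A_2$ and $A_3$ agree with Table~III of Ref.~\cite{Oz} to the three digits quoted there, which checks our normalization and signs. By Eq.~\eqref{eq:rule} both multipoles are proportional to $\lambda_2$, which is the same in the two sets. The weak dependence of the octupole on the set therefore says nothing about its normalization, which carries the full $35\%$ uncertainty of $\lambda_2$.

The dipole depends on the nucleon-mass correction $V_1^M$ through $c_1$, although Ref.~\cite{Oz} reports no such contribution. At $Q^2=1$~GeV$^2$ we find $\M_1=-0.043$ (Set-I) and $-0.219$ (Set-II). Without $V_1^M$ the values are $-0.068$ and $-0.239$, while the published ones are $-0.0593$ and $-0.231$. The published values are recovered at all six points if $V_1^M$ is replaced by $\frac12\dt\Xi_c$. Such a term is proportional to $\lambda_2$ and is excluded by Eq.~\eqref{eq:rule}. We attribute it to the omission of the $x^2$ terms in that calculation.

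The monopole is the largest amplitude at every point of the table. It comes from the same light-cone powers as the three known multipoles. At $Q^2=2$~GeV$^2$, varying $M_B^2$ from $1.5$ to $2.5$~GeV$^2$ moves it from $0.363$ to $0.384$ in Set-I and from $0.234$ to $0.253$ in Set-II. The difference between the DA sets is much larger.

\begin{table}[h]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lc cccccc}
\toprule
 & $Q^2$ & $F_1$ & $F_2$ & $F_3$ & $F_4$ & $F_5$ & $F_6$\\
\midrule
Set-I & 1 & $-1.06(4)$ & $0.23(11)$ & $2.10(4)$ & $0.66(2)$ & $2.26(2)$ & $0.216$\\
 & 2 & $-0.26(3)$ & $0.09(7)$ & $0.51(1)$ & $0.165(6)$ & $0.56(2)$ & $0.0644$\\
 & 4 & $-0.045(32)$ & $0.02(7)$ & $0.081(6)$ & $0.028(3)$ & $0.09(3)$ & $0.0118$\\
\midrule
Set-II & 1 & $-0.87(14)$ & $-0.17(16)$ & $1.84(5)$ & $0.44(3)$ & $1.98(3)$ & $0.179$\\
 & 2 & $-0.16(2)$ & $-0.045(53)$ & $0.41(1)$ & $0.081(4)$ & $0.49(2)$ & $0.0572$\\
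 & 4 & $-0.019(11)$ & $-0.006(25)$ & $0.063(2)$ & $0.009(1)$ & $0.09(1)$ & $0.0115$\\
\bottomrule
\end{tabular}
\caption{The six form factors, with $Q^2$ in GeV$^2$. The parentheses give the largest shift when the pair $(L_+,L_-)$ is replaced by $(L_+,C_+)$ or $(L_-,C_-)$. They do not include the uncertainties of the input.}
\label{tab:F}
\end{table}

Table~\ref{tab:F} gives the form factors. The relations \eqref{eq:rel} hold only roughly, and in Set-I the relation for $C_+$ fails even in sign at $Q^2=2$ and $4$~GeV$^2$. To see how much this matters, let $\varepsilon_\pm$ be the left-hand minus the right-hand side of Eq.~\eqref{eq:rel}. Using the pair $(L_\pm,C_\pm)$ in place of $(L_+,L_-)$ shifts $X$ by $\varepsilon_\pm/(1+k)$ and $Z$ by $\pm\varepsilon_\pm/(1+k)$. Equation~\eqref{eq:inv2} then gives the parentheses of the table.

The effect is small for $F_3$ and $F_4$, which are dominated by the leading amplitudes. The form factor $F_1$ is negative at every point for all three pairs. Its shift is at most $16\%$ at $Q^2=1$ and $2$~GeV$^2$, but reaches about $70\%$ at $4$~GeV$^2$. In Set-II at $Q^2=2$~GeV$^2$, the Borel interval above moves $F_1$ from $-0.14$ to $-0.17$. The form factor $F_2$ is small compared with $F_3$ and $F_5$, and its sign is not determined. We have not varied $s_0$, and we make no extrapolation to $Q^2=0$.

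\section{Summary and outlook}
\label{sec:sum}

Equations~\eqref{eq:inv1}, \eqref{eq:inv2} and \eqref{eq:main} express all six tensor $N\to\Delta$ form factors through the nucleon DAs. They contain no spin-$1/2$ contribution of either parity. The exact monopole amplitude is accessible at the same light-cone power as the higher multipoles, and it is the largest of the four at the momentum transfers considered. The form factor $F_1$ requires one more power, and it is negative and of order one at $Q^2=1$~GeV$^2$. The form factor $F_2$ also has a sum rule, but the present accuracy shows only that it is small.

The four amplitudes $A_J$ are the quantities to compare with first moments of maximal-helicity transition GPDs. Further precision requires better DAs, including their normalizations, as well as radiative corrections and a treatment of the $3/2^-$ states. The relations \eqref{eq:rel} provide a test for each such step. The projection \eqref{eq:proj} does not depend on the probing current and can also be used for other octet-to-decuplet transitions.

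\appendix

\section{Helicity amplitudes}
\label{app:had}

Define $r_1=r_0\seb$, $r_2=r_0\snb$ and $r_3=r_0\seb\,\snb$. The rows $r_0,r_3$ have one chirality and $r_1,r_2$ the other. The Clifford algebra and Eq.~\eqref{eq:r0} give the action by right multiplication:
\begin{equation}
\begin{array}{c|cccc}
 & \sn & \snb & \se & \seb\\ \hline
r_0 & 0 & r_2 & 0 & r_1\\
r_1 & 0 & r_3 & -2r_0 & 0\\
r_2 & 2r_0 & 0 & 0 & -r_3\\
r_3 & 2r_1 & 0 & 2r_2 & 0
\end{array}
\label{eq:table}
\end{equation}
The only nonzero actions of the four bivectors are
\begin{align}
r_2\gamma(n\wedge\eb)&=2r_1,& r_1\gamma(\kappa_+)&=-2r_1,& r_2\gamma(\kappa_+)&=2r_2,\nonumber\\
r_3\gamma(n\wedge e)&=-4r_0,& r_0\gamma(\kappa_-)&=-2r_0,& r_3\gamma(\kappa_-)&=2r_3.
\label{eq:biv}
\end{align}
Applying $r_0$ and $r_1$ to the Dirac equation $\slashed pN_5=-mN_5$ gives
\begin{equation}
r_2N_5=-m\chi_1+\delta\chi_2,\qquad r_3N_5=-2\delta\chi_1-m\chi_2.
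\label{eq:dirac}
\end{equation}

In the rest of this appendix set $\barm=1$. Then $M=1+k$, $m=1-k$, $\delta^2=2\tau$ and $\nu=2k-\delta^2$. The row $R=r_0(\slashed p'+M)=r_2+Mr_0$ satisfies $R\se=0$, $R\sn=2r_0$, $R\gamma(e\wedge\eb)=R$ and
\begin{align}
RN_5&=2k\chi_1+\delta\chi_2\equiv S,& R\seb N_5&=2(\delta\chi_1+\chi_2),\nonumber\\
R\snb N_5&=M(-m\chi_1+\delta\chi_2),& R\gamma(n\wedge\nb)N_5&=-2\chi_1+\delta\chi_2.
\end{align}
The scalar products are $e\cdot q=\eb\cdot q=-\delta$, $\nb\cdot q=\nu$, $n\cdot P=1$, $e\cdot P=\eb\cdot P=\delta/2$ and $\nb\cdot P=(1+k^2+\delta^2)/2$. Inserting them in Eq.~\eqref{eq:param} gives the coefficient of each form factor in $H$:
\begin{equation}
\begin{array}{c|cccc}
 & n\wedge\eb & n\wedge e & n\wedge\nb & e\wedge\eb\\ \hline
F_1 & 0 & 0 & 0 & \delta S\\
F_2 & -S & 0 & 0 & -\frac12\delta S\\
F_3 & -\delta^2\chi_1-2\delta\chi_2 & \delta^2\chi_1 & \ \delta(2+\delta^2)\chi_1-(1+k)\delta^2\chi_2\ & -\delta^2(\delta\chi_1+\chi_2)\\
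F_4 & -2\delta^2\chi_1 & -2\delta^2\chi_1 & 2\delta\nu\chi_1 & 2\delta^2(\delta\chi_1+\chi_2)\\
F_5 & 2\delta\chi_2 & 0 & -2\delta\chi_1+\delta^2\chi_2 & \delta S\\
F_6 & -\delta^2S & -\delta^2S & \delta\nu S & 0
\end{array}
\end{equation}
The first two columns give Eq.~\eqref{eq:A}. The last two add up to
\begin{equation}
H(n\wedge\nb)=2\delta(X+\nu A_2)\chi_1+\delta^2(\nu F_6-X)\chi_2,\qquad
H(e\wedge\eb)=2\delta(kZ+\delta^2G)\chi_1+\delta^2(Z+2G)\chi_2.
\end{equation}
Their sum and difference give Eq.~\eqref{eq:LC}.

\section{Light-cone expansion}
\label{app:ope}

\subsection{Reduction to one contraction}

By the Wigner--Eckart theorem, $\Pi_{\alpha\mu\nu}$ equals $-2/\sqrt3$ times the correlation function of $\eta_\alpha=\epsilon^{abc}(u^{aT}C\gamma_\alpha u^b)u^c$ and $\bar u\,i\sigma_{\mu\nu}d$ in a proton. After one $u$ quark is contracted, the remaining matrix element is a sum of terms
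\begin{equation}
4\langle0|\epsilon^{abc}u^a_i(0)u^b_j(0)d^c_l(x)|N(p)\rangle\supset(\Gamma C)_{ij}\,(\Gamma'N_5)_l\int_0^1dy\,e^{-iy\,p\cdot x}F(y),
\end{equation}
which we abbreviate as $F\,\Gamma\otimes\Gamma'$. The two $u$ fields are at the same point, so the matrix element is symmetric in $i,j$. Only vector and tensor matrices $\Gamma$ therefore occur.

The three contractions in $\eta_\alpha$ produce the factor $-[\mathrm{Tr}(\gamma_\alpha\Gamma)+2\Gamma\gamma_\alpha]$. Under the projection \eqref{eq:proj} it becomes $-8\rho(\Gamma)$, where Eq.~\eqref{eq:table} gives
\begin{equation}
\rho(\slashed a)=(e\cdot a)\,r_0,\qquad \rho\big(\gamma(a\wedge b)\big)=\tfrac12\big[(n\cdot a)(e\cdot b)-(n\cdot b)(e\cdot a)\big]r_2.
\label{eq:rho}
\end{equation}
The Fourier transform of the propagator, including the prefactor $i$, is $\sel/D$. With $i\sigma_{\mu\nu}=-\gamma_{\mu\nu}$ we obtain
\begin{equation}
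\Pi(\kappa)=-\frac4{\sqrt3}\int_0^1dy\,\mathcal Q(\kappa),\qquad
\mathcal Q(\kappa)=\sum F(y)\,\rho(\Gamma)\,\frac{\sel}{D}\,\gamma(\kappa)\,\Gamma'N_5.
\label{eq:master}
\end{equation}
Comparison with Eq.~\eqref{eq:pole} gives $H(\kappa)=\langle\!\langle\mathcal Q(\kappa)\rangle\!\rangle$.

Factors of $x$ become derivatives $\partial=\partial/\partial\ell$ acting on $\sel/D$. Integration by parts in $y$ gives the replacements
\begin{equation}
\frac{F\,x_\mu}{p\cdot x}\to-\tilde F\,\partial_\mu,\qquad
\frac{F\,x_\mu x_\nu}{(p\cdot x)^2}\to\dt F\,\partial_\mu\partial_\nu,\qquad x^2\to-\partial^2.
\label{eq:rules}
\end{equation}
Surface terms vanish by the normalization conditions of the DAs. We use
\begin{equation}
\partial_\mu\frac{\sel}{D}=\frac{\gamma_\mu}{D}+\frac{2\ell_\mu\sel}{D^2},\qquad
\partial^2\frac{\sel}{D}=\frac{4\sel}{D^2},\qquad \gamma_\mu\gamma(\kappa)\gamma^\mu=0.
\end{equation}

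In the null basis, $\ell=y\nb+\frac12\omega n+v\delta(e+\eb)$ with $\omega=(v^2Q^2-D)/y$. Put $\omega'=\omega+vQ^2=(vQ^2-D)/y$. Equations~\eqref{eq:table} and \eqref{eq:dirac} give
\begin{align}
r_0\sel N_5&=-ym\chi_1+\delta\chi_2,& r_1\sel N_5&=-2\delta\chi_1-ym\chi_2,\nonumber\\
r_2\sel N_5&=\omega'\chi_1+vm\delta\chi_2,& r_3\sel N_5&=-2vm\delta\chi_1+\omega'\chi_2.
\label{eq:ell}
\end{align}

\subsection{Vector structures}

The vector part of the decomposition of Refs.~\cite{BFMS,BLW} is $\gamma^\alpha\otimes\Psi_\alpha$, with
\begin{equation}
\Psi_\alpha=p_\alpha\Big[V_1+\frac{m^2x^2}{4}V_1^M+\frac{mV_{123}\sx}{2p\cdot x}\Big]+\frac m2V_3\gamma_\alpha
-\frac{m^2V_{145}x_\alpha}{2p\cdot x}-\frac{m^2V_{43}\gamma_\alpha\sx}{4p\cdot x}+\frac{m^3Wx_\alpha\sx}{4(p\cdot x)^2}.
\end{equation}
Apply Eq.~\eqref{eq:rules}, using $e\cdot p=\delta$, $e\cdot\ell=-v\delta$ and $r_0\gamma_\mu\gamma(\kappa)\se\gamma^\mu=2r_0\se\gamma(\kappa)=0$. The result is
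\begin{equation}
\mathcal Q_V(\kappa)=r_0\sel\,\gamma(\kappa)\,\mathcal C\,N_5,\qquad
\mathcal C=\delta c_1+\delta c_2\sel+c_3\se+c_4\se\sel,
\end{equation}
with the $c_i$ of Eq.~\eqref{eq:c}. Since $r_0\sel=yr_2+v\delta r_1$, Eq.~\eqref{eq:biv} shows that $\mathcal Q_V$ vanishes for $n\wedge e$ and $\kappa_-$, and that
\begin{equation}
\mathcal Q_V(n\wedge\eb)=2y\,r_1\mathcal CN_5,\qquad \mathcal Q_V(\kappa_+)=2(y\,r_2-v\delta\,r_1)\,\mathcal CN_5.
\end{equation}
By Eq.~\eqref{eq:ell},
\begin{align}
r_1\mathcal CN_5&=-(Q^2c_2+2c_3-2ym\,c_4)\chi_1+\delta(c_1-ym\,c_2-2c_4)\chi_2,\nonumber\\
r_2\mathcal CN_5&=\delta(\omega'c_2-mc_1)\chi_1+\delta^2(c_1+vm\,c_2)\chi_2.
\end{align}
Comparison with Eq.~\eqref{eq:H} gives the sum rules for $A_0$, $A_1$, $L_+$ and $C_+$.

\subsection{Tensor structures}

With an index $p$ or $x$ denoting contraction with that vector, the tensor part is~\cite{BFMS,BLW}
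\begin{multline}
-\big[\T_1\gamma_{\mu p}\otimes\gamma^\mu+m\T_2\gamma_{xp}\otimes1+m\T_3\gamma_{\mu\nu}\otimes\gamma^{\mu\nu}
+m\T_4\gamma_{\mu p}\otimes\gamma^{\mu x}+m^2\T_5\gamma_{\mu x}\otimes\gamma^\mu\\
+m^2\T_6\gamma_{xp}\otimes\sx+m^2\T_7\gamma_{\mu\nu}\otimes\gamma^{\mu\nu}\sx+m^3\T_8\gamma_{\mu x}\otimes\gamma^{\mu x}\big].
\end{multline}
The functions needed are
\begin{gather}
\T_1=T_1,\quad \T_2=\frac{T_1+T_2-2T_3}{2p\cdot x},\quad \T_3=\frac{T_7}{2},\quad \T_4=\frac{T_1-T_2-2T_7}{2p\cdot x},\nonumber\\
\T_5=\frac{T_5-T_1+2T_8}{2p\cdot x},\quad \T_6=\frac{\Xi_c}{2(p\cdot x)^2},\quad \T_7=\frac{T_7-T_8}{4p\cdot x}.
\end{gather}
Put $\Sigma=\sn\se$ and $w=\delta n-e$, so that $w\cdot\ell=\delta$ and $\sw=\frac12[\Sigma,\slashed p]$. Equation~\eqref{eq:rho} gives $\mathcal Q_T=\frac12r_2(\sel/D)\gamma(\kappa)\Phi N_5$, where
\begin{multline}
-\Phi=\T_1\sw+m\T_2\,w\cdot x+2m\T_3\Sigma+m\T_4(\sw\sx-w\cdot x)+\tfrac12m^2\T_5[\Sigma,\sx]\\
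+m^2\T_6(w\cdot x)\sx+2m^2\T_7\Sigma\sx+\tfrac12m^3\T_8[\Sigma,\sx]\sx.
\end{multline}

The row standing to the left of $\Phi$ is a combination of $r_0$ and $r_3$. Hence $\mathcal Q_T$ vanishes for $n\wedge\eb$ and $\kappa_+$. Moreover, $r_0\slashed a\Sigma=r_3\slashed a\Sigma=0$ for every vector $a$, so each commutator reduces to its first term. Using $\slashed pN_5=-mN_5$ and $\slashed p\sx N_5=(2p\cdot x+m\sx)N_5$, we find that $T_1$ cancels and
\begin{equation}
\Phi=\frac m2T_2\Sigma-\frac{m\,\Xi_a\,w\cdot x}{p\cdot x}-\frac{m^2\Xi_b\Sigma\sx}{4p\cdot x}-\frac{m^2\Xi_c(w\cdot x)\sx}{2(p\cdot x)^2}.
\end{equation}
We have dropped a term proportional to $m^3x^2\Sigma$, which arises from $\T_8$ and $T_1^M$. It is of the same order as the $x^2$ corrections to the twist-four DAs, which are not part of this DA set. It would enter only $C_-$ and none of the six sum rules \eqref{eq:main}.

Write $\gamma=\gamma(\kappa)$. The product $\gamma\Sigma$ is $0$ for $n\wedge e$ and $2\Sigma$ for $\kappa_-$, so $\gamma_\mu\gamma\Sigma\gamma^\mu=0$. The replacements \eqref{eq:rules} then give
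\begin{multline}
\mathcal Q_T=r_2\bigg\{\frac{mT_2}{4}\frac{\sel\gamma\Sigma}{D}+\frac{m\tilde\Xi_a}{2}\Big[\frac{\sw}{D}+\frac{2\delta\sel}{D^2}\Big]\gamma
+\frac{m^2\tilde\Xi_b}{4}\frac{\sel\gamma\Sigma\sel}{D^2}\\
-\frac{m^2\dt\Xi_c}{2}\Big[\frac{\sw\gamma\sel+\sel\gamma\sw}{D^2}+\frac{4\delta\,\sel\gamma\sel}{D^3}\Big]\bigg\}N_5.
\end{multline}
Insert $r_2\sel=\omega r_0-v\delta r_3$, $r_2\sw=2\delta r_0$, $r_0\sw=0$ and $r_3\sw N_5=2m\chi_1$, together with Eqs.~\eqref{eq:biv} and \eqref{eq:ell}. This yields
\begin{align}
\mathcal Q_T(n\wedge e)={}&4mv\delta^2\Big[\frac{\tilde\Xi_a}{D^2}+\frac{2m^2y\dt\Xi_c}{D^3}\Big]\chi_1-\frac{8m^2v\delta^3\dt\Xi_c}{D^3}\chi_2,\\
\mathcal Q_T(\kappa_-)={}&2m\delta\bigg\{\frac{vT_2-\tilde\Xi_a}{D}+\frac{(vQ^2-\omega)\tilde\Xi_a-m^2yv\tilde\Xi_b}{D^2}
-m^2\dt\Xi_c\Big[\frac{y-v}{D^2}+\frac{2(y\omega+v^2Q^2)}{D^3}\Big]\bigg\}\chi_1\nonumber\\
&+2m^2\delta^2\bigg\{\frac{v(\tilde\Xi_a+\tilde\Xi_b)+\dt\Xi_c}{D^2}+\frac{2(\omega+v\omega')\dt\Xi_c}{D^3}\bigg\}\chi_2.
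\end{align}
Substituting $\omega$ and $\omega'$ and comparing with Eq.~\eqref{eq:H} gives the sum rules for $A_2$, $A_3$, $L_-$ and $C_-$.

\end{document}
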